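\documentclass[12pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\G}{\mathbf{G}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\kk}{\mathbf{k}_{\alpha}}
\newcommand{\DD}{\mathbf{D}_{\alpha}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{The quantifier depth needed to distinguish\\ sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha\in(0,1)$ be irrational, and let $\kk$ be the least quantifier depth of a first order sentence that tells apart two independent samples of $G(n,n^{-\alpha})$. Hershko and Zhukovskii proved that $\kk=O_p(\ln n/\ln\ln n)$, and that $\kk=\Omega(\ln\ln\ln n)$ unless $\alpha$ is a Liouville number. We close this gap. With high probability,
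\begin{itemize}
\item $\kk=\log_2\ln\ln n+O(1)$ for almost all $\alpha$;
\item $\kk=\Theta(\ln\ln\ln n)$ for every non-Liouville $\alpha$, and $\kk=(1+o(1))\log_2\ln\ln n$ if $\alpha$ is algebraic;
\item $\kk=o(\ln\ln n)$ for every irrational $\alpha$, and no better bound holds for all of them.
\end{itemize}
The upper bounds hold even for a sentence that defines the random graph up to isomorphism. They come from an exploration of the graph that spends one quantifier per step and is steered by the one-sided best approximations of $\alpha$.
\end{abstract}

\section{Introduction}

This paper determines how many nested quantifiers are needed to tell one sparse random graph from another. We work with first order (FO) sentences built from adjacency $\sim$ and equality. For non-isomorphic graphs $G_1,G_2$, let $k(G_1,G_2)$ be the least quantifier depth of a sentence that holds in exactly one of them. The \emph{logical depth} $D(G)$ is the least quantifier depth of a sentence whose models are exactly the graphs isomorphic to $G$; see the survey~\cite{PV}. Thus $k(G_1,G_2)\le D(G_1)$.

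Both parameters are well understood for dense random graphs. Kim, Pikhurko, Spencer and Verbitsky~\cite{KPSV} showed that, for constant $p\le1/2$, the logical depth of $G(n,p)$ is $\log_{1/p}n+O(\ln\ln n)$ with high probability (w.h.p.). Benjamini and Zhukovskii~\cite{BZ} located the depth needed to distinguish two samples of $G(n,1/2)$ within three consecutive values. Sparse graphs behave differently: for $p=n^{-1/4}$ the logical depth is only $\Theta(\log^*n)$~\cite{KPSV}. The case of general $p$ was left open in~\cite{KPSV}.

Fix an irrational $\alpha\in(0,1)$, let $\G^1_n,\G^2_n$ be independent samples of $G(n,n^{-\alpha})$, and put
\[
\kk=k(\G_n^1,\G_n^2),\qquad \DD=D(\G_n^1).
\]
The zero-one law of Shelah and Spencer~\cite{SS} implies that $\kk\to\infty$ in probability. Hershko and Zhukovskii~\cite{HZ} studied the rate of growth and found that it depends on the \emph{irrationality measure} $\mu$ of $\alpha$. This is the infimum of those $d$ for which $|\alpha-a/b|\le b^{-d}$ has finitely many rational solutions; $\alpha$ is \emph{Liouville} if $\mu=\infty$.

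\begin{theorem}[Hershko, Zhukovskii~\cite{HZ}]\label{thm:HZ}
For every irrational $\alpha\in(0,1)$, the ratio of $\kk$ to $\ln n/\ln\ln n$ is bounded in probability. If $\mu<\infty$, then w.h.p.\ $\kk\ge\frac{1-o(1)}{\ln\mu}\ln\ln\ln n$. For suitable Liouville numbers, $\kk$ grows arbitrarily slowly along a subsequence.
\end{theorem}

They suggested that the upper bound might be lowered to $O(\ln\ln n)$, and asked for the precise relation between $\kk$ and the rational approximations of $\alpha$. Our first result gives $\kk$ and $\DD$ up to an additive constant for typical $\alpha$.

\begin{theorem}\label{thm:typical}
Suppose that there is a constant $A>0$ such that
\begin{equation}\label{eq:dioph}
|\alpha-a/b|\ge b^{-2}(\ln b)^{-A}\quad\text{for all integers $a$ and all large integers $b$.}
\end{equation}
Then there is $C=C(\alpha)$ such that w.h.p.
\[
\log_2\ln\ln n-C\le\kk\le\DD\le\log_2\ln\ln n+C .
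\]
\end{theorem}

Condition~\eqref{eq:dioph} holds for all quadratic irrationals and, by the Borel--Cantelli lemma, for Lebesgue almost all $\alpha$.

One might now expect $\kk=O(\ln\ln\ln n)$ for every irrational $\alpha$. This is false. Our second result gives the best bound that holds for all of them, and in particular confirms the suggestion from~\cite{HZ}.

\begin{theorem}\label{thm:all}
\begin{enumerate}[(a)]
\item For every irrational $\alpha\in(0,1)$ and every $\eta>0$, w.h.p.\ $\kk\le\DD\le\eta\ln\ln n$.
\item For every function $f(n)=o(\ln\ln n)$ there are an irrational $\alpha\in(0,1)$ and integers $n_1<n_2<\dots$ such that w.h.p.\ (as $j\to\infty$) $\kk(n_j)\ge f(n_j)$.
\end{enumerate}
\end{theorem}

Our third result describes the dependence on $\alpha$ for all non-Liouville numbers. Put $\beta=1-\alpha$. For an integer $v\ge0$, let $\eps(v)$ be the least positive number of the form $\alpha e-v$ with $e\in\mathbb Z$. For real $t\ge0$, let
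\[
\Psi(t)=\max_{0\le v\le t}\frac{v}{\eps(v)}.
\]
We shall see that $\Psi(t)/t\to\infty$. Fix $t_*\ge2$ such that $\beta^2\Psi(t)\ge2t$ for all $t\ge t_*$. For $c\in\{\beta,2\}$, let $\kappa_c(x)$ be the number of iterations of the map $t\mapsto c\Psi(t)$ needed to get from $t_*$ to a number that is at least $x$.

\begin{theorem}\label{thm:general}
Let $\alpha\in(0,1)$ be irrational with $\mu<\infty$. Then there is $C=C(\alpha)$ such that w.h.p.
\[
\kappa_2(\ln n)-C\le\kk\le\DD\le\kappa_\beta(\ln n)+C,
\]
where $\kappa_\beta\le2\kappa_2$. In particular, w.h.p.
\[
\frac{1-o(1)}{\ln\mu}\,\ln\ln\ln n\le\kk\le\DD\le\frac{1+o(1)}{\ln\frac{\mu}{\mu-1}}\,\ln\ln\ln n .
\]
\end{theorem}

The last lower bound is that of Theorem~\ref{thm:HZ}. The two constants agree when $\mu=2$, so by Roth's theorem~\cite{Roth} both $\kk$ and $\DD$ are $(1+o(1))\log_2\ln\ln n$ for every algebraic irrational $\alpha$. Note that $\Psi$ only sees approximations $v/e$ of $\alpha$ from below. A very good approximation from above slows the iteration down, and this is the source of Theorem~\ref{thm:all}(b).

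The upper bound in~\cite{HZ} describes one rare subgraph and pays a quantifier for each of its vertices. We describe sets of vertices instead. Say that a set has \emph{weight} $w>0$ if its size is about $n^{\alpha-w}$, so that its neighbourhood covers a fraction $n^{-w}$ of the graph. A single vertex has weight $\alpha$. Given disjoint sets of weights $w^{(1)},\dots,w^{(d)}$, the vertices with a neighbour in each of them form a set of weight $w^{(1)}+\dots+w^{(d)}-\beta$. Defining this set costs one quantifier, however large $d$ is. From sets of weight about $w$ we can typically obtain sets of weight about $w^2$, and we obtain very many, since there are many ways to choose the $d$ sets. After about $\log_2\ln\ln n$ steps there are enough sets to give every vertex its own description.

The closest precursor of this construction is due to Shelah~\cite{Shelah}. To disprove the zero-one law for infinitary logic, he grows a sequence of definable sets from a vertex, exposing edges in stages and using irrationality to keep the sizes under control. The new ingredients here are the intersections of unboundedly many neighbourhoods and the arithmetic that drives their weights to zero. Passing from a large set of individually definable vertices to the whole graph is a variant of the sieve argument of~\cite{KPSV}. Our lower bounds refine the look-ahead strategy of Shelah and Spencer~\cite{SS,Spencer} and its quantitative version in~\cite{HZ}. We remove the dependence of the look-ahead recursion on the number of marked vertices, and we separate the two sides of approximation.

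Section~\ref{sec:dioph} contains the number theory. Section~\ref{sec:schemes} introduces exploration schemes and shows that a suitable scheme defines the random graph. Such schemes are built in Section~\ref{sec:upper}, which proves the upper bounds. The lower bounds are proved in Section~\ref{sec:lower}.

\subsubsection*{Notations and conventions}

Throughout, $\alpha\in(0,1)$ is irrational, $\beta=1-\alpha$, $p=n^{-\alpha}$, and $\G$ is a sample of $G(n,p)$ on $[n]=\{1,\dots,n\}$. Random objects are set in boldface. Constants may depend on $\alpha$, and $n$ is assumed to be large. The number of edges spanned by a vertex set $S$ is $e(S)$. For $t\ge1$ we put
\[
\gamma(t)=\min\{|\alpha e-v|:\ v,e\in\mathbb Z,\ 1\le v\le t\}\in(0,\alpha/2].
\]

\section{Diophantine approximations}\label{sec:dioph}

\subsection{The growth of $\Psi$}

For $t\ge2$, let $Q(t)$ be the least positive integer $q$ with $\gamma(q)<2/t$. Since $\alpha$ is irrational, $Q(t)\to\infty$.

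\begin{lemma}\label{lem:dirichlet}
For every $t\ge2$ there is an integer $v\in(t/2,t]$ with $\eps(v)\le5/Q(t)$. Consequently,
\[
tQ(t)/10\le\Psi(t)\le t/\gamma(t).
\]
\end{lemma}

\begin{proof}
By Dirichlet's theorem there are coprime integers $a,q$ with $1\le q\le t/2$ and $|a-q/\alpha|<2/t$. Then $q\ge Q(t)$. The interval $(t/2,t]$ contains at least $q$ integers, so it contains some $v$ for which $e=(av+3)/q$ is an integer. We have
\[
e-\frac v\alpha=\frac{3+v(a-q/\alpha)}{q}\in\Bigl(\frac1q,\frac5q\Bigr),
\]
and hence $\eps(v)\le5/q$. This gives the lower bound on $\Psi$. The upper bound is immediate.
\end{proof}

If $1\le v\le t$ and $|\alpha e-v|<1$, then $1\le e\le2t/\alpha$ and $|\alpha e-v|=e|\alpha-v/e|$. So for $\mu<\infty$ the definitions and Lemma~\ref{lem:dirichlet} give
\begin{equation}\label{eq:poly}
\gamma(t)\ge t^{1-\mu-o(1)},\qquad Q(t)\ge t^{\frac1{\mu-1}-o(1)},\qquad t^{\frac{\mu}{\mu-1}-o(1)}\le\Psi(t)\le t^{\mu+o(1)} .
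\end{equation}
Under~\eqref{eq:dioph} we get in the same way $\gamma(t)=\Omega(t^{-1}\ln^{-A}t)$ and $Q(t)=\Omega(t\ln^{-A}t)$, so that
\begin{equation}\label{eq:square}
\ln\Psi(t)=2\ln t+O(\ln\ln t).
\end{equation}

\begin{lemma}\label{lem:kappa}
We have $\kappa_2\le\kappa_\beta\le2\kappa_2$. Moreover, let $c\in\{\beta,2\}$.
\begin{enumerate}[(a)]
\item If $\mu<\infty$, then $\kappa_c(x^L)\le\kappa_c(x)+O(1)$ for every fixed $L\ge1$, and
\[
\frac{1-o(1)}{\ln\mu}\ln\ln x\le\kappa_c(x)\le\frac{1+o(1)}{\ln\frac\mu{\mu-1}}\ln\ln x .
\]
\item If~\eqref{eq:dioph} holds, then $\kappa_c(x)=\log_2\ln x+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\ge t_*$ we have $\beta\Psi(t)\ge t_*$, and so $\beta\Psi(\beta\Psi(t))\ge2\Psi(t)$. Since $\Psi$ is non-decreasing, the first assertion follows.

Let $\tau_k$ be the logarithm of the $k$-th iterate of $c\Psi$ at $t_*$; then $\tau_k\to\infty$. By~\eqref{eq:poly}, $\frac\mu{\mu-1}-o(1)\le\tau_{k+1}/\tau_k\le\mu+o(1)$, which gives (a). Under~\eqref{eq:square}, $\tau_{k+1}/\tau_k=2+O(\ln\tau_k/\tau_k)$. Hence $\tau_k$ grows exponentially, the error terms are summable, and $\tau_k=\Theta(2^k)$. This gives (b).
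\end{proof}

\subsection{Records}

Let $0=v_0<v_1<v_2<\dots$ be the integers $v$ such that $\eps(v)<\eps(v')$ for all $0\le v'<v$, and let $w_s=\eps(v_s)$. Then $\alpha=w_0>w_1>\dots$ and $w_s\to0$. We call the vectors $u_s=(v_s,w_s)$ \emph{records}. They belong to the lattice
\[
\Lambda=\{(v,\alpha e-v):v,e\in\mathbb Z\},
\]
as does $(-1,\beta)$. The ratios $v_s/w_s$ increase from $0$ to infinity. The next fact is classical in the geometry of continued fractions; we include its short proof.

\begin{lemma}\label{lem:cone}
Let $(v,w)\in\Lambda$ with $v\ge0$ and $w>0$, and define $i$ by $v_i/w_i\le v/w<v_{i+1}/w_{i+1}$. Then $(v,w)=au_i+bu_{i+1}$ for some integers $a\ge1$, $b\ge0$.
\end{lemma}

\begin{proof}
A non-zero point of $\Lambda$ in the rectangle $[0,v_{i+1}]\times[0,w_i]$ has the form $(v',\eps(v'))$. The values of $\eps$ are distinct, so by the definition of records this point is $u_i$ or $u_{i+1}$. Thus the triangle with vertices $0,u_i,u_{i+1}$ contains no other lattice points, and $u_i,u_{i+1}$ form a basis of $\Lambda$. The signs of the coefficients follow from the choice of $i$.
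\end{proof}

For $s\ge1$, apply the lemma to $u_s+(-1,\beta)$. We get $i=i(s)$ and integers $a_s\ge1$, $b_s\ge0$ with
\begin{equation}\label{eq:decomp}
u_s=a_su_i+b_su_{i+1}+(1,-\beta).
\end{equation}
The records with a non-zero coefficient on the right are the \emph{parts} of $u_s$. Their first coordinates are less than $v_s$, so their indices are less than $s$. Since $a_sw_i+b_sw_{i+1}=w_s+\beta\in(\beta,1)$, we have
\begin{equation}\label{eq:ab}
a_s<1/w_i,\qquad b_s<1/w_{i+1},\qquad a_s+b_s>\beta/w_i .
\end{equation}
Define $h_0=0$ and $h_s=1+\max\{h_j:u_j\text{ is a part of }u_s\}$.

\begin{lemma}\label{lem:height}
There is a constant $C_0$ such that $h_s\le\kappa_\beta(x)+C_0$ whenever $v_s\le x$.
\end{lemma}

\begin{proof}
We claim that if $s\ge1$ and $v_s\le\beta\Psi(t)$, then $v_j\le t$ for every part $u_j$ of $u_s$. Choose $v\le t$ with $\Psi(t)=v/\eps(v)$. By Lemma~\ref{lem:cone}, $(v,\eps(v))$ is a sum of records, and one of them, say $u_m$, satisfies $v_m/w_m\ge\Psi(t)$ and $v_m\le t$. For $i=i(s)$,
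\[
\frac{v_i}{w_i}\le\frac{v_s-1}{w_s+\beta}<\frac{v_s}{\beta}\le\Psi(t)\le\frac{v_m}{w_m}.
\]
Hence $i+1\le m$, which proves the claim. The lemma follows by induction on the number of iterations, with $C_0=\max\{h_s:v_s\le t_*\}$.
\end{proof}

\begin{lemma}\label{lem:many}
If $\mu<\infty$, then $2^{\beta/w_{i(s)}}\ge w_s^{-2}$ for all sufficiently large $s$.
\end{lemma}

\begin{proof}
Let $i=i(s)$ and $t=v_{i+1}$. By the choice of $i$, we have $v_s-1<v_{i+1}/w_{i+1}\le\Psi(t)$. So $t\to\infty$ as $s\to\infty$, and~\eqref{eq:poly} gives $1/w_s\le1/\gamma(v_s)\le t^{O(1)}$. On the other hand, $w_i=\min_{v\le t-1}\eps(v)\le5/Q(t-1)\le t^{-\Omega(1)}$ by Lemma~\ref{lem:dirichlet} and~\eqref{eq:poly}.
\end{proof}

\section{Exploration schemes}\label{sec:schemes}

\subsection{Definition}

\begin{definition}
A \emph{scheme} with $r$ roots consists of \emph{nodes} $1,\dots,N$, listed in non-decreasing order of their \emph{levels}, which are non-negative integers. The nodes of level $0$ are the \emph{roots} $1,\dots,r$. Every other node $i$ has a non-empty set $J_i$ of nodes of smaller level, and
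\begin{equation}\label{eq:antichain}
J_i\not\subseteq J_{i'}\quad\text{for distinct non-roots }i,i'.
\end{equation}
The \emph{height} of the scheme is its largest level. Each node has a \emph{vector} $u(i)=(v(i),w(i))$, equal to $(0,\alpha)$ for a root and to
\[
u(i)=\sum_{j\in J_i}u(j)+(1,-\beta)
\]
otherwise. We call $w(i)$ the \emph{weight} of $i$.
\end{definition}

A scheme determines disjoint vertex sets in $\G$. Put $\Z_i=\{i\}$ for $i\le r$ and, for $i>r$,
\[
\Z_i=\{x\notin\Z_1\cup\dots\cup\Z_{i-1}:\ x\text{ has a neighbour in $\Z_j$ for every }j\in J_i\}.
\]
With the vertices $1,\dots,r$ as values of parameters $z_1,\dots,z_r$, the set $\Z_i$ is defined by the formula $\varphi_i(x)$, where $\varphi_i(x)$ is $x=z_i$ for $i\le r$, and otherwise
\[
\varphi_i(x)=\bigwedge_{j<i}\neg\varphi_j(x)\ \wedge\ \bigwedge_{j\in J_i}\exists y\,\bigl(x\sim y\wedge\varphi_j(y)\bigr).
\]
By induction, the quantifier depth of $\varphi_i$ is at most the level of $i$.

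Let $\mathcal F$ be the set of nodes of the largest level and $\mathcal I$ the set of all other nodes; thus every $J_i$ lies in $\mathcal I$. Put $\zeta=\exp(-(\ln n)^{1/3})$.

\begin{definition}
A scheme, depending on $n$, is \emph{admissible} if
\begin{enumerate}[(S1)]
\item $0<w(i)\le w_1$ for every non-root $i$;
\item $v(i)\le\zeta^{-1/2}$ for all $i$, and $\sum_{i\in\mathcal I}n^{-w(i)}\le\zeta$;
\item $\ln^2n\le\sum_{i\in\mathcal F}n^{-w(i)}\le2\ln^2n$.
\end{enumerate}
\end{definition}

The rest of this section proves the following.

\begin{prop}\label{prop:scheme}
Fix $r$. If there is an admissible scheme with $r$ roots and height $h=h(n)$, then w.h.p.\ $D(\G)\le h+r+\lceil2/\beta\rceil+3$.
\end{prop}

\subsection{The sizes of the sets}

Fix an admissible scheme. All weights are at most $\alpha$, so (S2) and (S3) give $N\le3n^\alpha\ln^2n\le n$.

We first record what is revealed by the values $\Z_1=Z_1,\dots,\Z_{i-1}=Z_{i-1}$, where $r<i\le N+1$. Let $U=Z_1\cup\dots\cup Z_{i-1}$ and, for $x\notin U$, let
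\[
\mathbf X(x)=\{j\in\mathcal I:\ j<i,\ x\text{ has a neighbour in }Z_j\}.
\]
The event that the first $i-1$ sets take these values is the intersection of an event determined by the pairs inside $U$ and, for each $x\notin U$, the event
\[
\mathcal E_x=\{J_g\not\subseteq\mathbf X(x)\text{ for all }r<g<i\}.
\]
These events depend on pairwise disjoint sets of pairs. So, after conditioning, the sets $\mathbf X(x)$ are still independent, and each is conditioned only on $\mathcal E_x$. The pairs joining $[n]\setminus U$ to the sets $Z_j$ with $j\in\mathcal F$ are not conditioned at all. We write
\[
y_j=p|Z_j|,\qquad \pi_j=1-(1-p)^{|Z_j|},\qquad\text{so that}\quad y_j(1-y_j)\le\pi_j\le y_j .
\]

\begin{lemma}\label{lem:sizes}
W.h.p., for every node $i$,
\begin{equation}\label{eq:sizes}
\bigl|\ln\bigl(p|\Z_i|\,n^{w(i)}\bigr)\bigr|\le7\zeta v(i).
\end{equation}
\end{lemma}

\begin{proof}
This is trivial for roots. Let $i>r$, and condition on values of the earlier sets that satisfy~\eqref{eq:sizes}. By (S2), $y_j=(1+o(1))n^{-w(j)}$ uniformly over $j<i$. Hence the sum of $y_j$ over $j\in\mathcal I$, $j<i$, is at most $2\zeta$, and $|U|\le6n^\alpha\ln^2n\le\zeta n$.

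By the discussion above, $|\Z_i|$ is binomial with $n-|U|$ trials and success probability
\[
q=\PP\bigl(J_i\subseteq\mathbf X(x)\mid\mathcal E_x\bigr),
\]
where $\mathbf X(x)$ contains each $j$ independently with probability $\pi_j$. The event $\mathbf X(x)=\emptyset$ implies $\mathcal E_x$, so $\PP(\mathcal E_x)\ge1-2\zeta$. By~\eqref{eq:antichain}, the event $\mathbf X(x)=J_i$ implies $\mathcal E_x$ as well, so $q\ge(1-2\zeta)\prod_{j\in J_i}\pi_j$. Therefore
\[
(1-2\zeta)^2\prod_{j\in J_i}y_j\le q\le(1-2\zeta)^{-1}\prod_{j\in J_i}y_j .
\]
In particular, the mean of $|\Z_i|$ is $(1+o(1))n^{\alpha-w(i)}\ge n^{\alpha-w_1}/2$. By Chernoff's inequality, $|\Z_i|$ is within a factor $1\pm\zeta$ of its mean with probability $1-o(1/n)$. In that case $p|\Z_i|$ is within a factor $\exp(\pm7\zeta)$ of $n^\beta\prod_{j\in J_i}y_j$. Since $w(i)=\sum_{j\in J_i}w(j)-\beta$ and $v(i)=\sum_{j\in J_i}v(j)+1$, this gives~\eqref{eq:sizes}. A union bound over the $N\le n$ nodes completes the proof.
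\end{proof}

\subsection{Defining the graph}

\begin{proof}[Proof of Proposition~\ref{prop:scheme}]
Call a vertex \emph{$k$-definable} if it is the only vertex satisfying some formula of quantifier depth at most $k$ with parameters $1,\dots,r$.

\textbf{Step 1: most vertices.} Condition on values of all the sets that satisfy~\eqref{eq:sizes}, and let $S_0$ be their union. Then $|S_0|\le6n^\alpha\ln^2n$. For $j\in\mathcal F$ we have $n^{-w(j)}/2\le y_j\le2$, and so $\pi_j(1-\pi_j)=\Omega(n^{-w(j)})$. The pairs between $[n]\setminus S_0$ and these sets $Z_j$ are unconditioned. By (S3), two given vertices outside $S_0$ have neighbours in exactly the same sets $Z_j$, $j\in\mathcal F$, with probability
\[
\prod_{j\in\mathcal F}\bigl(1-2\pi_j(1-\pi_j)\bigr)\le\exp(-\Omega(\ln^2n)).
\]
So w.h.p.\ this happens for no two vertices, and every vertex outside $S_0$ is $(h+1)$-definable.

\textbf{Step 2: the remaining vertices.} W.h.p.\ $\G$ has the following properties:
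\begin{enumerate}[(i)]
\item all degrees are at least $np/2$;
\item any two vertices have at most $np/4$ common neighbours;
\item $e(S)\le3|S|(|S|p+\ln n)$ for every $S\subseteq[n]$.
\end{enumerate}
The first two follow from Chernoff's inequality. A given set of size $s$ spans at least $m=3s(sp+\ln n)$ edges with probability at most $(\mathrm es^2p/2m)^m\le2^{-m}\le n^{-2s}$, and a union bound gives (iii).

Let $S_{k+1}$ be the set of vertices of $S_k$ with at most $np/4$ neighbours outside $S_k$. By (ii), a vertex of $S_k\setminus S_{k+1}$ is the only vertex adjacent to all of its neighbours outside $S_k$. By induction, all vertices outside $S_k$ are $(h+1+k)$-definable. By (i), each vertex of $S_{k+1}$ has at least $np/4$ neighbours in $S_k$. So (iii) gives
\[
|S_{k+1}|\le24|S_k|\Bigl(\frac{|S_k|}n+\frac{\ln n}{np}\Bigr)\le n^{-\beta/2}|S_k|.
\]
Thus $S_k$ is empty for $k=\lceil2/\beta\rceil$.

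\textbf{Step 3: the sentence.} Every vertex $a$ is now defined by a formula $\psi_a$ of depth at most $h+1+\lceil2/\beta\rceil$. Let $\theta_{ab}(x,y)$ be the quantifier-free formula stating that $x,y$ are equal, adjacent, or neither, according to which of these holds for $a,b$ in $\G$. The sentence
\[
\exists z_1\dots\exists z_r\Bigl[\bigwedge_a\exists x\,\psi_a(x)\wedge\forall x\bigvee_a\psi_a(x)\wedge\bigwedge_{a,b}\forall x\forall y\bigl(\psi_a(x)\wedge\psi_b(y)\to\theta_{ab}(x,y)\bigr)\Bigr]
\]
defines $\G$ up to isomorphism and has the required depth.
\end{proof}

\section{The upper bounds}\label{sec:upper}

We build an admissible scheme in two stages. The first follows the records down to a small weight. The second keeps the weight small and increases the number of nodes.

\subsection{Reaching a small weight}

Let $r\ge4\alpha^{-2}$ and $s\ge1$ be integers such that
\begin{equation}\label{eq:star}
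\max\bigl\{r,\,2^{\beta/w_{i(j)}}\bigr\}\ge w_j^{-2}\qquad\text{for all }1\le j\le s.
\end{equation}
Put $m_j=\max\{r,\lceil w_j^{-2}\rceil\}$. Then $m_0=r$, and $m_j\ge2/w_j$ for all $j$.

\begin{lemma}\label{lem:stage1}
There is a scheme with $r$ roots that consists, for each $0\le j\le s$, of $m_j$ nodes with vector $u_j$ and level $h_j$. No node with vector $u_s$ belongs to any of the sets $J_i$.
\end{lemma}

\begin{proof}
The roots are the nodes with vector $u_0$. Let $1\le j\le s$ and $i=i(j)$. By~\eqref{eq:decomp}, any set of $a_j$ nodes with vector $u_i$ and $b_j$ nodes with vector $u_{i+1}$ gives a node with vector $u_j$. By~\eqref{eq:ab}, $1\le a_j\le m_i/2$ and $b_j\le m_{i+1}/2$. So the number of such sets is
\[
\binom{m_i}{a_j}\binom{m_{i+1}}{b_j}\ge\max\{r,2^{a_j+b_j}\}\ge m_j,
\]
by~\eqref{eq:ab} and~\eqref{eq:star}. We use any $m_j$ of them, and finally list the nodes by level.

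It remains to check~\eqref{eq:antichain}. The chosen sets are distinct. If a set used for $u_j$ were properly contained in one used for $u_{j'}$, then $u_{j'}-u_j$ would be a non-empty sum of records. This would give $v_{j'}\ge v_j$ and $w_{j'}>w_j$, which is impossible for records.
\end{proof}

\subsection{Increasing the number of nodes}

Put $w_*=\min\{w_1/2,\ \beta^2/16,\ 2^{-8}\}$.

\begin{prop}\label{prop:upper}
Fix $r\ge4\alpha^{-2}$. Let $s=s(n)$ satisfy~\eqref{eq:star}, $v_s\le\ln n$ and $(\ln n)^{-1/4}\le w_s\le w_*$. Then w.h.p.
\[
D(\G)\le\max_{j\le s}h_j+\frac{2\ln\ln n}{\ln(1/w_s)}+r+\lceil2/\beta\rceil+5 .
\]
\end{prop}

\begin{proof}
Write $w=w_s$ and $H=\max_{j\le s}h_j$. We extend the scheme of Lemma~\ref{lem:stage1} to an admissible one.

\textbf{The weights.} Let $\omega_0=w$. Given $\omega_k$, let $d_k$ be the least positive integer such that $\omega_{k+1}:=d_k\omega_k-\beta$ is at least $2^{-k-1}w$. By minimality, $\omega_{k+1}<\omega_k+2^{-k-1}w$. Since $d_k=(\beta+\omega_{k+1})/\omega_k$ and $\beta+2w<1$, we get
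\begin{equation}\label{eq:omega}
2^{-k}w\le\omega_k<2w,\qquad\frac\beta{2w}\le d_k\le\frac{2^k}w .
\end{equation}

\textbf{The number of steps.} Let $M_0=m_s$ and $M_{k+1}=\binom{M_k}{d_k}$. If $M_k\ge4^kw^{-2}$, then $M_k\ge d_k^2$, and so
\[
M_{k+1}\ge(M_k/d_k)^{d_k}\ge M_k^{d_k/2}\ge M_k^{\beta/(4w)}\ge M_k^{1/\sqrt w}\ge4M_k .
\]
By induction this holds for all $k$, and hence $\ln M_k\ge w^{-k/2}$. Let $K$ be the least $k$ with $M_k\ge n^{\omega_k/2}$. Since $M_0=O(\sqrt{\ln n})$, we have
\[
1\le K\le\frac{2\ln\ln n}{\ln(1/w)}+1 .
\]
As $w\le2^{-8}$, it follows that $2^K\le2(\ln n)^{1/4}$. By~\eqref{eq:omega},
\begin{equation}\label{eq:floor}
\omega_k\ge\tfrac12(\ln n)^{-1/2}\quad\text{and}\quad d_k\le2\sqrt{\ln n}\qquad\text{for all }k\le K .
\end{equation}

\textbf{The scheme.} Layer $0$ consists of the $m_s$ nodes with vector $u_s$. For $1\le k\le K+1$, layer $k$ consists of new nodes of level $H+k$, whose sets $J_i$ are distinct $d_{k-1}$-element subsets of layer $k-1$. These nodes have weight $\omega_k$. We take $M_k$ nodes for $k<K$, then $M'=\lceil n^{\omega_K/2}\rceil\le M_K$ nodes for $k=K$, and finally $\lceil n^{\omega_{K+1}}\ln^2n\rceil$ nodes for $k=K+1$. There are enough subsets for the last layer: $M'\ge d_K^2$ by~\eqref{eq:floor}, so
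\[
\binom{M'}{d_K}\ge n^{\omega_Kd_K/4}\ge n^{\beta/4},
\]
whereas $\omega_{K+1}<2w\le\beta/8$. The new sets $J_i$ used for one layer are distinct and of equal size. They are disjoint from the sets used for the other layers and from those of Lemma~\ref{lem:stage1}. Hence~\eqref{eq:antichain} holds.

\textbf{Admissibility.} Condition (S1) follows from~\eqref{eq:omega} and $2w\le w_1$. Condition (S3) follows from the size of the last layer. By~\eqref{eq:floor}, every node has
\[
v(i)\le(4\sqrt{\ln n})^{K+1}\ln n=\exp\bigl(O((\ln\ln n)^2)\bigr)\le\zeta^{-1/2}.
\]
Since $s\le v_s\le\ln n$, the first stage has at most $\ln^2n$ nodes, each of weight at least $(\ln n)^{-1/4}$. For $1\le k\le K$, layer $k$ has at most $2n^{\omega_k/2}$ nodes. Therefore
\[
\sum_{i\in\mathcal I}n^{-w(i)}\le\exp\bigl(-(\ln n)^{3/4}\bigr)\ln^2n+2K\exp\bigl(-\tfrac14\sqrt{\ln n}\bigr)\le\zeta,
\]
and (S2) holds. The height is $H+K+1$, so Proposition~\ref{prop:scheme} gives the result.
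\end{proof}

\subsection{Proofs of the upper bounds}

W.h.p.\ $\G_n^1$ has at least $n^{1+\beta}/4$ edges. Given such a graph, $\G_n^2$ is isomorphic to it with probability at most $n!\,p^{n^{1+\beta}/4}=o(1)$. Hence $\kk\le\DD$ w.h.p., and it suffices to bound $\DD$.

\begin{proof}[Proof of Theorem~\ref{thm:all}(a)]
Fix $s$ so large that $w_s\le w_*$ and $2/\ln(1/w_s)<\eta$, and let $r=\lceil4w_s^{-2}\rceil$. Then~\eqref{eq:star} holds. Apply Proposition~\ref{prop:upper}, in which all terms except the second are now constants.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:typical} and~\ref{thm:general}]
Let $\mu<\infty$. By Lemma~\ref{lem:many}, there is a constant $r\ge4\alpha^{-2}$ such that~\eqref{eq:star} holds for every $s$. Put
\begin{equation}\label{eq:x}
x=(\ln n)^{1/(4\mu)},\qquad\text{so that}\quad\gamma(x)\ge(\ln n)^{-1/4}
\end{equation}
by~\eqref{eq:poly}. Let $s$ be the largest index with $v_s\le x$. Then $w_s=\min_{v\le x}\eps(v)$, and Lemma~\ref{lem:dirichlet} and~\eqref{eq:poly} give
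\[
(\ln n)^{-1/4}\le w_s\le5/Q(x)\le(\ln n)^{-\Omega(1)} .
\]
So the second term in Proposition~\ref{prop:upper} is bounded. By Lemma~\ref{lem:height}, w.h.p.\ $\DD\le\kappa_\beta(\ln n)+O(1)$. The explicit forms of this bound follow from Lemma~\ref{lem:kappa}.
\end{proof}

\section{The lower bounds}\label{sec:lower}

Define integers
\[
t_0=0,\qquad t_{i+1}=t_i+1+\lfloor\Psi(t_i)\rfloor .
\]
All our lower bounds come from the following statement.

\begin{prop}\label{prop:lower}
Let $k=k(n)$ and $M=M(n)\ge1$ be integers such that
\[
t_k\le M\le(\ln n)^{1/4}\qquad\text{and}\qquad\gamma(M)\ge(\ln n)^{-1/4}.
\]
Then w.h.p.\ $\kk>k$.
\end{prop}

In the next two subsections we fix such $k$ and $M$, and write $\gamma=\gamma(M)$.

\subsection{Extensions}

We use the standard notions from~\cite{Spencer}. For vertex sets $A\subseteq B$ of a graph, put
\[
\delta(B/A)=|B\setminus A|-\alpha\bigl(e(B)-e(A)\bigr).
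\]
Then $\delta(C/A)=\delta(C/B)+\delta(B/A)$ for $A\subseteq B\subseteq C$, and $|\delta(B/A)|\ge\gamma$ whenever $1\le|B\setminus A|\le M$. A set $A$ is \emph{$t$-closed} if $\delta(B/A)>0$ for every $B\supseteq A$ with $1\le|B\setminus A|\le t$.

A \emph{rooted graph} is a pair $(R,H)$, where $H$ is a graph and $R\subsetneq V(H)$. We write $\delta(R,H)$ for $\delta(V(H)/R)$, computed in $H$. The rooted graph is \emph{safe} if $\delta(S/R)>0$ whenever $R\subsetneq S\subseteq V(H)$. An \emph{$(R,H)$-extension} of an injection $f\colon R\to V(G)$ is an injection $V(H)\to V(G)$ that agrees with $f$ and maps every edge of $H$ not contained in $R$ to an edge of $G$.

As in~\cite{HZ}, we count extensions by means of the following inequality; see~\cite[Section~7.8]{AS} for this form of it.

\begin{theorem}[Kim, Vu~\cite{KV}]\label{thm:KV}
Let $\mathbf Y$ be a multilinear polynomial of degree $d\ge1$, with non-negative coefficients, in $m$ independent Bernoulli variables. Let $E'$ be the maximum of $\EE\,\partial_S\mathbf Y$ over non-empty sets $S$ of variables, and let $E=\max\{E',\EE\mathbf Y\}$. Then, for $\lambda>1$,
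\[
\PP\bigl(|\mathbf Y-\EE\mathbf Y|>8^d\sqrt{d!\,EE'}\,\lambda^d\bigr)\le2\mathrm e^{2-\lambda}m^{d-1}.
\]
\end{theorem}

\begin{lemma}\label{lem:ext}
W.h.p.\ $\G$ has the following properties.
\begin{enumerate}[(a)]
\item The empty set is $M$-closed.
\item For every safe $(R,H)$ with at most $M$ vertices, every injection $R\to[n]$ has between $\frac12n^{\delta(R,H)}$ and $2n^{\delta(R,H)}$ $(R,H)$-extensions.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to isomorphism, there are $\exp(O(M^2))$ rooted graphs with at most $M$ vertices. Note that $M^2\le\sqrt{\ln n}$ and $\gamma\ln n\ge(\ln n)^{3/4}$. A graph $H$ with at most $M$ vertices and $\delta(\emptyset,H)<0$ appears in $\G$ with probability at most $n^{-\gamma}$. This proves (a).

For (b), fix $(R,H)$ and the injection, and write $\delta=\delta(R,H)=v-\alpha e$ with $v=|V(H)\setminus R|$. Then $e\le M/\alpha$. The number $\mathbf Y$ of extensions is a polynomial of degree $e$ in the edge indicators, and $\EE\mathbf Y=(1+o(1))n^\delta$. If $e=0$, it is deterministic. Otherwise, let $S$ be a non-empty set of pairs with $\partial_S\mathbf Y\not\equiv0$, and suppose that these pairs cover $v'$ vertices outside the image of $R$. Safety gives $v'-\alpha|S|\ge\gamma$. Hence
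\[
\EE\,\partial_S\mathbf Y\le M^Mn^{v-v'}p^{e-|S|}\le M^Mn^{\delta-\gamma}.
\]
Apply Theorem~\ref{thm:KV} with $\lambda=\ln^2n$. With probability $1-\exp(-\ln^2n+O(M\ln n))$,
\[
|\mathbf Y-\EE\mathbf Y|\le\exp(O(M\ln\ln n))\,n^{\delta-\gamma/2}=o(n^\delta).
\]
A union bound over the $n^M\exp(O(M^2))$ choices finishes the proof.
\end{proof}

\subsection{Duplicator's strategy}

In each round of the Ehrenfeucht--Fra\"iss\'e game on $G_1,G_2$, Spoiler marks a vertex in one graph and Duplicator marks a vertex in the other. Duplicator wins if the resulting correspondence is an isomorphism of induced subgraphs. She can win the $k$-round game if and only if no sentence of depth at most $k$ distinguishes the two graphs~\cite{Ehr}.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $G_1$ and $G_2$ have both properties of Lemma~\ref{lem:ext}. Duplicator maintains the following condition when $i$ rounds remain.
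\begin{quote}
The correspondence between the marked vertices extends to an isomorphism $f\colon G_1[A_1]\to G_2[A_2]$, where $A_1$ and $A_2$ are $t_i$-closed and have at most $t_k-t_i$ vertices.
\end{quote}
For $i=k$ it holds with $A_1=A_2=\emptyset$, and for $i=0$ it means that Duplicator has won. Let $i\ge1$ and $t=t_{i-1}$. By symmetry, assume that Spoiler marks $x\in V(G_1)$. If $x\in A_1$, Duplicator marks $f(x)$ and keeps the same sets. So assume $x\notin A_1$.

\textbf{Closing up in $G_1$.} Start with $B=A_1\cup\{x\}$. While $B$ is not $t$-closed, replace it by a set $B'\supset B$ with $v=|B'\setminus B|\le t$ and $\delta(B'/B)<0$. (If $t=0$, nothing is added.) Each step has $\delta(B'/B)\le-\eps(v)\le-v/\Psi(t)$. So once $m\ge1$ vertices have been added after $x$,
\[
\delta(B/A_1)\le1-m/\Psi(t).
\]
Suppose that $m$ exceeds $\Psi(t)$ at some step. At the first such step, $\delta(B/A_1)<0$ and $|B\setminus A_1|\le1+\lfloor\Psi(t)\rfloor+t=t_i$. This is impossible, as $A_1$ is $t_i$-closed. The process therefore stops at a $t$-closed set $B_1$ with $|B_1\setminus A_1|\le t_i-t$, and so $|B_1|\le t_k-t$. The rooted graph $(A_1,G_1[B_1])$ is safe, again because $A_1$ is $t_i$-closed. Put $\delta=\delta(B_1/A_1)$.

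\textbf{Copying to $G_2$.} By Lemma~\ref{lem:ext}(b), $f$ has at least $n^\delta/2$ $(A_1,G_1[B_1])$-extensions $g$ in $G_2$. Call $g$ \emph{bad} if its image $B_2$ is not $t$-closed, or if $g$ is not an isomorphism onto $G_2[B_2]$. For a bad $g$ there is a set $C\supseteq B_2$ with
\[
|C\setminus B_2|\le t\qquad\text{and}\qquad\delta(C/A_2)\le\delta-\gamma .
\]
In the first case take a witness that $B_2$ is not $t$-closed. In the second take $C=B_2$, which spans an extra edge, and use $\alpha\ge\gamma$.

We have $|C\setminus A_2|\le t_i$ and $|C|\le M$. Since $A_2$ is $t_i$-closed, $(A_2,G_2[C])$ is safe. Identify $B_2$ with $B_1$ via $g$, and number the other vertices of $C$. This shows that $g$ is the restriction of an $(A_1,H)$-extension of $f$, where $(A_1,H)$ is one of at most $(M+1)2^{M^2}$ safe rooted graphs with at most $M$ vertices and $\delta(A_1,H)\le\delta-\gamma$. By Lemma~\ref{lem:ext}(b), the number of bad extensions is at most
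\[
(M+1)2^{M^2}\cdot2n^{\delta-\gamma}<n^\delta/2 .
\]
So some $g$ is not bad. Duplicator marks $g(x)$, and the condition holds for $i-1$ with $B_1$, $B_2$ and $g$.
\end{proof}

\subsection{Proofs of the lower bounds}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:typical} and~\ref{thm:general}]
For $t\ge t_*$ we have $t+1+\Psi(t)\le2\Psi(t)$. By monotonicity, $t_i$ is at most the $i$-th iterate of $2\Psi$ at $t_*$. Take $x$ as in~\eqref{eq:x}, $M=\lfloor x\rfloor$ and $k=\kappa_2(x)-1$. Then $t_k\le M$, and Proposition~\ref{prop:lower} gives $\kk\ge\kappa_2(x)$ w.h.p. By Lemma~\ref{lem:kappa}(a), $\kappa_2(x)\ge\kappa_2(\ln n)-O(1)$. The explicit forms of this bound follow from Lemma~\ref{lem:kappa}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}(b)]
We choose powers of two $4=b_1<b_2<\dots$ and put
\[
\alpha=1-\sum_{j\ge1}\frac1{b_j},\qquad M_j=\bigl\lfloor\sqrt{b_{j+1}}\bigr\rfloor,\qquad n_j=\bigl\lceil\exp(b_{j+1}^4)\bigr\rceil .
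\]
Given $b_j$, take $b_{j+1}\ge256b_j^2$ so large that
\begin{equation}\label{eq:choice}
f(n_j)\le\frac{\ln M_j}{\ln(3b_j)} .
\end{equation}
This is possible because $f(n)=o(\ln\ln n)$ and $\ln M_j=(\frac18+o(1))\ln\ln n_j$ as $b_{j+1}\to\infty$. The binary expansion of $1-\alpha$ has unbounded gaps, so $\alpha$ is irrational. Also, $\alpha>1/2$.

Fix $j$ and write $b=b_j$, $B=b_{j+1}$, $M=M_j$. Then $\alpha=a/b-\xi$, where $a$ is an integer and $1/B<\xi<2/B$. Suppose that $1\le v\le M$ and $|\alpha e-v|<1$. Then $1\le e\le4M$, and
\[
\alpha e-v=\frac{ae-bv}b-\xi e,\qquad\text{where}\quad\frac1B<\xi e\le\frac8{\sqrt B}\le\frac1{2b}.
\]
So either $\alpha e-v\ge1/(2b)$ or $\alpha e-v<-1/B$. It follows that $\gamma(M)\ge1/B\ge(\ln n_j)^{-1/4}$, and that $\Psi(t)\le2bt$ for $t\le M$. By induction, $t_i\le(3b)^i$ as long as $(3b)^i\le M$. Proposition~\ref{prop:lower} thus applies along the sequence $n_j$ with $k=\lfloor\ln M/\ln(3b)\rfloor$. By~\eqref{eq:choice}, w.h.p.\ $\kk(n_j)\ge k+1>f(n_j)$.
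\end{proof}

\section{Final remarks}

The sentence constructed in Section~\ref{sec:schemes} can be written with $r+2$ variables, since $x$ and $y$ can be reused. Hence the upper bounds in Theorems~\ref{thm:typical}, \ref{thm:all}(a) and~\ref{thm:general} are attained with a number of variables that does not depend on $n$. In particular, for every irrational $\alpha\in(0,1)$, the graph $G(n,n^{-\alpha})$ is w.h.p.\ definable with a bounded number of variables and without counting quantifiers. For $G(n,1/2)$, in contrast, the number of variables must grow like $\log_2n$~\cite{BZ}.

Two questions remain open. For a general non-Liouville $\alpha$, the bounds in Theorem~\ref{thm:general} are only known to be within a factor $2+o(1)$ of each other. The difference between $\kappa_\beta$ and $\kappa_2$ arises because each step of our exploration spends a whole edge on linking a new vertex to an old one, and we do not know which bound is closer to the truth.

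For Liouville numbers the two extremes are now known: $\kk$ can grow arbitrarily slowly along a subsequence~\cite{HZ}, and it can come arbitrarily close to $\ln\ln n$. We have not determined its order for every such $\alpha$ and every $n$. When $\gamma(t)$ drops below $1/\ln n$ already for a small $t$, we expect the graph to behave as it does for a rational exponent, where the arithmetization technique of~\cite{KPSV} seems the natural tool.

\begin{thebibliography}{99}

\bibitem{AS} N.~Alon and J.~H.~Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{BZ} I.~Benjamini and M.~Zhukovskii, A very sharp threshold for first order logic distinguishability of random graphs, arXiv:2207.11593.

\bibitem{Ehr} A.~Ehrenfeucht, An application of games to the completeness problem for formalized theories, \emph{Fund. Math.} 49 (1961), 129--141.

\bibitem{HZ} T.~Hershko and M.~Zhukovskii, First order distinguishability of sparse random graphs, arXiv:2405.09146.

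\bibitem{KPSV} J.~H.~Kim, O.~Pikhurko, J.~H.~Spencer and O.~Verbitsky, How complex are random graphs in first order logic?, \emph{Random Structures Algorithms} 26 (2005), 119--145.

\bibitem{KV} J.~H.~Kim and V.~H.~Vu, Concentration of multivariate polynomials and its applications, \emph{Combinatorica} 20 (2000), 417--434.

\bibitem{PV} O.~Pikhurko and O.~Verbitsky, Logical complexity of graphs: a survey, \emph{Contemp. Math.} 558 (2011), 129--179.

\bibitem{Roth} K.~F.~Roth, Rational approximations to algebraic numbers, \emph{Mathematika} 2 (1955), 1--20.

\bibitem{Shelah} S.~Shelah, Failure of 0-1 law for sparse random graph in strong logics, arXiv:1706.01226.

\bibitem{SS} S.~Shelah and J.~Spencer, Zero-one laws for sparse random graphs, \emph{J. Amer. Math. Soc.} 1 (1988), 97--115.

\bibitem{Spencer} J.~Spencer, \emph{The Strange Logic of Random Graphs}, Springer, 2001.

\end{thebibliography}

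\end{document}
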